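\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\al}{\alpha}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\Omega}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\numberwithin{equation}{section}

\begin{document}
\title[Morse index of mean field systems]{A sharp Morse index bound for Mean Field Systems and a characterization of Toda systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given nonzero vectors $\al_1,\dots,\al_n\in\R^r$ and a bounded planar domain $\om$, we study the mean field system
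\[
(1)\qquad \Delta u+\sum_{i=1}^n\rho_i\frac{h_ie^{\al_i\cdot u}}{\int_\om h_ie^{\al_i\cdot u}}\,\al_i=0\ \text{ in }\om,\qquad u=0\ \text{ on }\partial\om,
\]
where each $h_i$ is the squared modulus of a holomorphic function. The uniqueness theorems of Suzuki and of Bartolucci and Lin rest on Bol's inequality, which controls two eigenvalues of the linearized problem when the mass is small. We treat all eigenvalues and all masses. We prove that the Morse index plus the nullity is at most $\frac1{4\pi}\sum|\al_i|^2\rho_i$, for all solutions on all simply connected domains, if and only if (1) is a Toda system of finite or affine type. The bound is sharp for every value of the index.

We then turn to multiply connected domains. For a Toda system of finite type each hole raises the bound by the number of positive roots, and this is optimal. For affine type there is no bound in terms of the masses, even on annuli. As an application we bound the number of unstable modes of the Euler flows which arise in Onsager's theory of two-dimensional turbulence.
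\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
Fix nonzero vectors $\al_1,\dots,\al_n\in\R^r$, numbers $\rho_i\geq0$ and a bounded domain $\om\subset\R^2=\C$. By a \emph{weight} we mean a function $h=|f|^2$, where $f\not\equiv0$ is bounded and holomorphic in $\om$. Given weights $h_1,\dots,h_n$, put
\[
J_\rho(u)=\frac12\int_\om|\nabla u|^2-\sum_{i=1}^n\rho_i\log\int_\om h_ie^{\al_i\cdot u},\qquad u\in H^1_0(\om;\R^r).
\]
The critical points of $J_\rho$ are bounded and smooth in $\om$, and they solve
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
\Delta u+\sum_i\mu_i\al_i=0&\text{in }\om,\\[2pt]
u=0&\text{on }\partial\om,
\end{array}\right.
\qquad \mu_i=\rho_i\frac{h_ie^{\al_i\cdot u}}{\int_\om h_ie^{\al_i\cdot u}}.
\end{equation}
For $n=r=1$ this is the mean field equation of Caglioti, Lions, Marchioro and Pulvirenti \cite{CLMP}. For $r=1$ it is Onsager's equation for point vortices of intensities $\al_i$, see \cite{ES}. In particular the intensities $\pm1$ give the sinh-Poisson equation of Joyce and Montgomery \cite{JoM}. In general the functions $\al_i\cdot u$ solve the Liouville system with matrix $\Gamma_{ij}=\al_i\cdot\al_j$. When $\Gamma$ is a Cartan matrix this is the Toda system of non-abelian Chern--Simons theory \cite{Y}, and the zeros of $h_i$ are the vortex points.

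The linearization of \eqref{sys} is governed by $-\Delta-V$ with Dirichlet conditions, where
\[
V=\sum_i\mu_i\,\al_i\otimes\al_i,\qquad\text{and we set}\quad \Lambda=\int_\om\tr V=\sum_i|\al_i|^2\rho_i .
\]
Let $m(u)$ be the number of negative eigenvalues of this operator, that is, the Morse index, and let $m^*(u)$ be the number of nonpositive ones. The Hessian of $J_\rho$ exceeds the form of $-\Delta-V$ by a nonnegative form of rank at most $n$. So every upper bound below holds for $J_\rho$ as well.

For a single equation, the basic result is due to Bandle \cite{B}, Suzuki \cite{S} and Chang, Chen and Lin \cite{CCL} on simply connected domains, and to Bartolucci and Lin \cite{BL} on multiply connected ones.

\begin{thm}\label{ThmA}
Let $n=r=\al_1=1$, $h_1\equiv1$ and let $\om$ be of class $C^1$. Then $m(u)=0$ if $\Lambda\leq4\pi$, and $m^*(u)\leq1$ if $\Lambda\leq8\pi$.
\end{thm}

Theorem \ref{ThmA} is the first step towards uniqueness, the solvability criterion at $8\pi$ and the equivalence of statistical ensembles in \cite{BL}. Its proof applies Bol's inequality on each nodal domain, and the same method gives nondegeneracy for Toda systems with small masses \cite{BJJLL}. But Bol's inequality needs $\Lambda\leq8\pi$, and a high eigenfunction may have only two nodal domains. For larger masses the index has been studied along families which blow up, see \cite{GGOS}, \cite{F}. The number $\Lambda/4\pi$ is Weyl's semiclassical prediction for $m(u)$, and so Theorem \ref{ThmA} leads to the following problem.

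\smallskip
{\bf Q:} For which systems does every solution satisfy
\begin{equation}\label{weyl}
m^*(u)\leq\frac{\Lambda}{4\pi}\ ?
\end{equation}

Even the trivial solution makes this delicate. For the solution $u=0$ of the sinh-Poisson equation $V$ is an arbitrary positive constant, and \eqref{weyl} is P\'olya's conjecture. That case was recently settled by Tang and Wang \cite{TW} when there are no holes.

\begin{thm}\label{ThmB}
The Dirichlet eigenvalues of a bounded simply connected planar domain satisfy $\lambda_k|\om|>4\pi k$ for all $k\geq1$.
\end{thm}

We call \eqref{sys} a \emph{Toda system} if
\begin{equation}\label{toda}
-\frac{2\,\al_i\cdot\al_j}{|\al_i|^2}\in\{0,1,2,\dots\}\qquad\text{for all }i\neq j.
\end{equation}
It is of \emph{finite type} if the $\al_i$ are linearly independent. They are then the simple roots of a semisimple Lie algebra, and we write $d$ for the number of positive roots. Otherwise we say that it is of \emph{affine type}. Our main result answers {\bf Q} on simply connected domains.

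\begin{theorem}\label{Thm1}
Fix $\al_1,\dots,\al_n$. Inequality \eqref{weyl} holds for all bounded simply connected domains, all weights, all $\rho_i$ and all solutions of \eqref{sys} if and only if \eqref{toda} holds.

If \eqref{toda} fails, then for some $\delta>0$ there are solutions on rectangles with $\Lambda$ arbitrarily large and $m(u)\geq(1+\delta)\Lambda/4\pi$.
\end{theorem}

Thus a spectral inequality which makes no reference to Lie algebras singles out the Toda systems. No regularity of $\partial\om$, no symmetry and no smallness is assumed. In Onsager's theory the result reads as follows.

\begin{corollary}\label{cor1}
Let $r=1$. Then \eqref{weyl} holds for all solutions on all simply connected domains if and only if $n=1$, or $n=2$ and $-\al_2/\al_1\in\{\frac12,1,2\}$. These are the Liouville, sinh-Poisson and Tzitz\'eica equations.
\end{corollary}

Theorem \ref{ThmA} does not see the topology of $\om$. In general the topology matters, and it separates the two types of Toda systems.

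\begin{theorem}\label{Thm2}
Assume \eqref{toda}.

{\rm(i)} If the system is of finite type and $\om$ has $g\geq1$ holes, then every solution satisfies
$m(u)<\frac{\Lambda}{4\pi}+gd$.

{\rm(ii)} If it is of affine type, then for every $\Lambda>0$ there are solutions on annuli with $m(u)$ arbitrarily large.
\end{theorem}

For the $SU(n+1)$ Toda system, for instance, $m^*(u)\leq\frac1{2\pi}\sum\rho_i$ on simply connected domains, and each hole adds $n(n+1)/2$ to the bound for $m(u)$. None of these constants can be improved.

\begin{theorem}\label{Thm3}
Let $\ve>0$.

{\rm(i)} For any $\al_1,\dots,\al_n$ and any integers $k_i\geq0$, not all zero, there are weights and a solution on a smooth simply connected domain with $m(u)=\sum k_i$ and $\big||\al_i|^2\rho_i-4\pi k_i\big|<\ve$ for all $i$. If only one $k_i$ is nonzero, one can take $h_i\equiv1$.

{\rm(ii)} For any Toda system of finite type and any $g\geq1$ there is a solution with $h_i\equiv1$, on a smooth domain with $g$ holes, such that $m(u)>\frac{\Lambda}{4\pi}+gd-\ve$.
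\end{theorem}

The method also gives a linear bound for a large class of systems which are not of Toda type. It includes Onsager's equation with any finite set of positive intensities.

\begin{theorem}\label{Thm4}
If $\Gamma_{ij}\geq0$ for all $i,j$ and $\om$ is simply connected, then every solution satisfies
$m^*(u)\leq\frac1{4\pi}\sum_{i,j}\Gamma_{ij}\rho_j$.
\end{theorem}

In place of symmetrization we attach to a solution a unitary connection with nonnegative curvature of total trace $\Lambda$. It comes from the zero curvature form of the Toda equations \cite{MOP}, restricted to the positive part of a Kac--Moody algebra. We then count eigenvalues with a matrix Pr\"ufer angle. For constant potentials, the principle that the Weyl term is a total phase, of which each eigenvalue uses a fixed amount, is due to \cite{TW} and to Baur \cite{Ba}. The count is also related to H\"ormander's $L^2$ estimate \cite{H} and to the Aharonov--Casher theorem \cite{AC}. For the converse we show that \eqref{weyl} forces the potentials of certain one-dimensional solutions to be meromorphic. We then use a monodromy argument of the Kovalevskaya type, as Adler and van Moerbeke \cite{AvM} did for Toda lattices.

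\begin{remark}
The case $u=0$ of Theorem \ref{Thm1} is the non-strict form of Theorem \ref{ThmB}, which we neither use nor claim as new. We do not prove P\'olya's conjecture on multiply connected domains, and the examples in Theorem \ref{Thm2}(ii) have nonconstant weights. For systems covered by neither \eqref{toda} nor Theorem \ref{Thm4} we prove that \eqref{weyl} fails, but we give no substitute for it.
\end{remark}

The eigenvalue count is the subject of section \ref{sec2}. In section \ref{sec3} we apply it to \eqref{sys} and construct the extremal examples. Section \ref{sec4} proves that \eqref{toda} is necessary, and section \ref{sec5} contains the applications to two-dimensional turbulence.

\section{An eigenvalue count on simply and multiply connected domains}\label{sec2}
Write $z=x+iy$, $D=\partial_1+i\partial_2$ and $\bar D=\partial_1-i\partial_2$. Let $\HH$ be a complex Hilbert space and let $\nabla_j=\partial_j+A_j$, where $A_1,A_2$ are smooth maps from $\om$ to the bounded skew-adjoint operators on $\HH$. Let $B:\C^r\to\HH$ and $C:\C^p\to\HH$ be linear maps depending smoothly on $z$. Put $W=(B,C)$ and $|W|^2=\tr W^*W$. We shall assume that
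\begin{equation}\label{curv}
2i[\nabla_1,\nabla_2]=WW^*=BB^*+CC^*,
\end{equation}
\begin{equation}\label{hol}
(\nabla_1+i\nabla_2)B=0,
\end{equation}
and we study the form
\[
Q(\phi)=\int|\nabla\phi|^2-|B\phi|^2
\]
on $\C^r$-valued functions, where $\nabla\phi$ is the ordinary gradient.

\begin{theorem}\label{count}
Let $\om$ be bounded and simply connected, let $W$ be bounded, and assume \eqref{curv} and \eqref{hol}. Then the Dirichlet operator $-\Delta-B^*B$ has at most $\frac1{4\pi}\int_\om|W|^2$ nonpositive eigenvalues.
\end{theorem}

Conditions \eqref{curv} and \eqref{hol}, the form $Q$ and $\int|W|^2$ are invariant under unitary changes of gauge. They are also invariant under a conformal map $f$, if we pull back the connection and replace $W$ by $f'\,W\circ f$. We may therefore work on rectangles.

Let $S=[x_0,x_1]\times[y_0,y_1]$, and suppose that the data are smooth and satisfy \eqref{curv} on $S$. Call $\phi$ \emph{admissible} if it is smooth, has compact support in the interior of $S$, and \eqref{hol} holds on its support. For such $\phi$ define $\psi$, $\eta$ and $\chi$ by
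\[
\nabla_1\psi=B\phi,\quad\psi(x_0,\cdot)=0,\qquad
\eta=(\nabla_1+i\nabla_2)\psi,\qquad
\chi=(D\phi,0)+\tfrac12W^*\psi .
\]
Then $\psi$ vanishes near the left, lower and upper sides of $S$, and $\eta=i\nabla_2\psi$ on the right side.

\begin{lemma}\label{lemid}
For admissible $\phi$ we have $\nabla_1\eta=W\chi$ and
\begin{equation}\label{id}
Q(\phi)=\int_S|\chi|^2-\frac12I,\qquad I=\int_{y_0}^{y_1}\ip{i\nabla_2\psi}{\psi}(x_1,y)\,dy .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{hol} and \eqref{curv},
\[
\nabla_1\eta=(\nabla_1+i\nabla_2)(B\phi)+i[\nabla_1,\nabla_2]\psi=BD\phi+\tfrac12WW^*\psi=W\chi .
\]
Integrating $\partial_1\ip{i\nabla_2\psi}{\psi}$ over $S$, and integrating by parts in $y$, we get
\begin{equation}\label{idI}
I=\int_S2\re\ip{i\nabla_2\psi}{\nabla_1\psi}+\tfrac12|W^*\psi|^2 .
\end{equation}
Since $\phi$ has compact support, $\int|\nabla\phi|^2=\int|D\phi|^2=\int|\chi-\frac12W^*\psi|^2$. Hence
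\begin{align*}
\int_S|\nabla\phi|^2&=\int_S|\chi|^2-\re\ip{\nabla_1\eta}{\psi}+\tfrac14|W^*\psi|^2\\
&=-I+\int_S|\chi|^2+|B\phi|^2+\re\ip{i\nabla_2\psi}{\nabla_1\psi}+\tfrac14|W^*\psi|^2 .
\end{align*}
By \eqref{idI} the last two terms integrate to $I/2$.
\end{proof}

\begin{lemma}\label{lemphase}
Let $X$ be an $N$-dimensional complex space of admissible functions and let $0<\theta\leq1$. If $Q(\phi)<(1-\theta)\int_S|\chi|^2$ for all $\phi\in X\setminus\{0\}$, then $4\pi\theta N\leq\int_S|W|^2$.
\end{lemma}
\begin{proof}
By parallel transport along the right side, and then along horizontal lines, we may assume that $A_1=0$ in $S$ and $A_2=0$ on the right side. Fix an inner product on $X$ and let $Z=L^2([x_0,x_1];\C^{r+p})$. For each $y$ define
\begin{align*}
\Psi(y)&:X\to\HH,& \Psi(y)\phi&=\psi(x_1,y),\\
\Xi(y)&:X\to Z,& \Xi(y)\phi&=\chi(\cdot,y),\\
\mathcal W(y)&:Z\to\HH,& \mathcal W(y)f&=\int_{x_0}^{x_1}W(x,y)f(x)\,dx .
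\end{align*}
With $\|\cdot\|$ the Hilbert--Schmidt norm, $\|\mathcal W(y)\|^2=\int|W(x,y)|^2dx$. Integrating $\nabla_1\eta=W\chi$ in $x$ gives
\[
i\Psi'=\mathcal W\,\Xi,\qquad\text{while}\quad\Psi(y_0)=\Psi(y_1)=0 .
\]
For small $\ve>0$ consider the operator on $X$
\[
M(y)=\ve e^{-i\ve}+\int_{y_0}^y\big(\theta\,\Xi^*\Xi-\tfrac12\Psi^*\mathcal W\,\Xi\big).
\]
Its imaginary part is $\im M=\frac1{2i}(M-M^*)=-\ve\sin\ve-\frac14\Psi^*\Psi$. So the eigenvalues of $M(y)$ lie in the open lower half plane. Let $\vartheta(y)$ be the sum of their arguments, taken in $(-\pi,0)$. This is a continuous argument of $\det M$, and so $\vartheta'=\im\tr(M^{-1}M')$. Moreover
\[
\im (M^{-1})=-M^{-1}(\im M)(M^{-1})^*\geq\tfrac14M^{-1}\Psi^*\Psi(M^{-1})^* .
\]
With $Y=\Xi M^{-1}\Psi^*$ we obtain
\begin{align*}
\vartheta'&=\theta\tr\big(\Xi\,\im(M^{-1})\,\Xi^*\big)-\tfrac12\im\tr(Y\mathcal W)\\
&\geq\tfrac\theta4\|Y\|^2-\tfrac12\|Y\|\,\|\mathcal W\|\geq-\tfrac1{4\theta}\|\mathcal W\|^2 .
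\end{align*}
Now $\vartheta(y_0)=-N\ve$. By \eqref{id}, $M(y_1)-\ve e^{-i\ve}$ represents the form $Q(\phi)-(1-\theta)\int|\chi|^2$, which is negative definite and independent of $\ve$. Hence $\vartheta(y_1)\to-\pi N$ as $\ve\to0$. Integration over $[y_0,y_1]$ proves the lemma.
\end{proof}

\noindent{\bf Proof of Theorem \ref{count}.}
For negative eigenvalues Lemma \ref{lemphase} with $\theta=1$ is enough. The argument below also includes the kernel.

Let $X$ be the span of the eigenfunctions with nonpositive eigenvalues, with any norm. Choose linear maps $T_j:X\to C_c^\infty(\om;\C^r)$ such that $T_j\phi\to\phi$ in $H^1_0$. Then map $\om$ conformally onto $S_0=(0,1)^2$. We still have $\nabla T_j\phi\to\nabla\phi$ and $BT_j\phi\to B\phi$ in $L^2$. Let $S_t=[t,1-t]^2$ for $t>0$, and take $t_j\to0$ so that the functions of $T_jX$ are admissible in $S_{t_j}$. We claim that for some $c>0$ and all large $j$
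\begin{equation}\label{claim}
\int_{S_{t_j}}|\chi|^2\geq c\qquad\text{for every function }T_j\phi\text{ with }\|\phi\|=1 .
\end{equation}
As $Q(T_j\phi)\leq o(1)$, Lemma \ref{lemphase} then applies with any fixed $\theta<1$, and the theorem follows.

If \eqref{claim} fails, then along a subsequence there are $\phi_j\in T_jX$ converging to some $\phi\in X\setminus\{0\}$, with $\int|\chi_j|^2\to0$. Use a gauge in which $A_1=0$ on $S_0$. From $\nabla_1\eta_j=W\chi_j$ we get
\[
\ve_j:=\int\sup_x|\eta_j(x,y)|\,dy\leq\|W\|_{L^2}\|\chi_j\|_{L^2}\to0 .
\]
The functions $\psi_j=\int_0^xB\phi_j$ converge in $L^2$ to $\psi=\int_0^xB\phi$, and $\nabla_2\psi_j=iB\phi_j-i\eta_j$. Therefore
\[
\nabla_1\psi=B\phi,\qquad\nabla_2\psi=iB\phi ,
\]
and $\psi$ is smooth in $S_0$. On the right side of $S_{t_j}$ we have $|\psi_j|\leq\ve_j$, and $\psi_j$ vanishes on the other three. Passing to the limit, $|\psi(z)|$ is bounded, for almost every $z$, by the integral of $|B\phi|$ over each of the four horizontal and vertical segments from $z$ to $\partial S_0$. So for almost every $t$
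\begin{equation}\label{bdry}
\int_{\partial S_t}|\psi|\,ds\leq4\int_{S_0\setminus S_t}|B\phi| ,
\end{equation}
and the right side tends to zero with $t$.

Since $(\nabla_1+i\nabla_2)\psi=0$, equation \eqref{curv} gives $(\nabla_1^2+\nabla_2^2)\psi=-\frac12WW^*\psi$. For $\delta>0$ it follows that
\[
\Delta\log(|\psi|^2+\delta)=\frac{4|\nabla_1\psi|^2-|W^*\psi|^2}{|\psi|^2+\delta}-\frac{4|\ip{\nabla_1\psi}{\psi}|^2}{(|\psi|^2+\delta)^2}\geq-|W|^2 .
\]
Fix $z\in S_0$. The Green potential of $|W|^2$ in $S_0$ is finite at $z$. The harmonic measure of $S_t$ from $z$ has a density bounded independently of small $t$. Thus Green's formula and Jensen's inequality give $|\psi(z)|\leq C_z\int_{\partial S_t}|\psi|\,ds$. By \eqref{bdry}, $\psi=0$. Then $B\phi=0$ and $Q(\phi)>0$, which contradicts $\phi\in X$. \hfill$\square$

\medskip
When $\HH$ has finite dimension, holes can be filled at a bounded cost.

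\begin{theorem}\label{countholes}
Let $\om$ be a bounded domain with $g\geq1$ holes. Assume \eqref{curv} and \eqref{hol} with $B$ bounded, $C=0$ and $1\leq\dim\HH=d<\infty$. Then $-\Delta-B^*B$ has fewer than $\frac1{4\pi}\int_\om|B|^2+gd$ negative Dirichlet eigenvalues.
\end{theorem}
\begin{proof}
Let $Q$ be negative definite on a finite-dimensional space $X\subset C_c^\infty(\om;\C^r)$. Take a smooth domain $\omega\Subset\om$ which contains the supports and has at most $g$ holes. Let $\omega^*$ be the simply connected domain obtained by filling them. Near the closure of a hole of $\omega$, use polar coordinates $(s,t)$ given by an orientation preserving diffeomorphism onto a disc. Choose them so that the hole is $\{s\leq4\}$ and $\{1\leq s\leq5\}\subset\om$. Write $dx\,dy=\mathcal J\,ds\,dt$.

On $\{1\leq s\leq5\}$ take a gauge with $A_s=0$, so that $2i\partial_sA_t=\mathcal JBB^*$. Let $0\leq\zeta(s)\leq1$ be smooth, with $\zeta=0$ for $s\leq3$ and $\zeta=1$ for $s\geq4$. Replace $B$ by $\zeta B$. Replace $A_t$ by the solution of $2i\partial_sA_t=\mathcal J\zeta^2BB^*$ which agrees with it for $s\geq4$.

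For $1\leq s\leq3$ the new $A_t$ depends only on $t$. By Floquet's theorem a periodic unitary change of gauge turns it into $-iK$, where $K$ is a constant Hermitian matrix with eigenvalues in $[0,1)$. Take a real $\tau\in C_c^\infty((1,2))$ with $\int\tau^2=1$, and for $s\leq3$ put
\[
A_s=0,\qquad A_t=-iK\int_0^s\tau^2,\qquad C=\tau\,(2K/\mathcal J)^{1/2}.
\]
Then \eqref{curv} holds in the hole, and $\int|C|^2=4\pi\tr K<4\pi d$.

Doing this in every hole, we get a smooth Hermitian bundle with a connection over $\omega^*$. The bundle is trivial, because $\omega^*$ is a disc. Condition \eqref{curv} holds on $\omega^*$ and \eqref{hol} holds on $\omega$. Map $\omega^*$ conformally onto a square and apply Lemma \ref{lemphase} with $\theta=1$ on a slightly smaller square.
\end{proof}

\section{Kac--Moody algebras and the Morse index}\label{sec3}
For vectors $e,e'\in\HH$ we write $e'e^*$ for the operator $v\mapsto\ip{v}{e}e'$.

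\begin{lemma}\label{lemalg}
Assume \eqref{toda}. There are a Hilbert space $\HH$, orthonormal vectors $e_1,\dots,e_n$, bounded operators $E_1,\dots,E_n$, and commuting bounded self-adjoint operators $H(\xi)$, linear in $\xi\in\R^r$, such that
\begin{equation}\label{rel1}
H(\xi)e_i=(\al_i\cdot\xi)e_i,\qquad[H(\xi),E_i]=(\al_i\cdot\xi)E_i,\qquad E_j^*e_i=0,
\end{equation}
\begin{equation}\label{rel2}
[E_i,E_j^*]=\delta_{ij}H(\al_i)-\Gamma_{ij}\,e_ie_j^* .
\end{equation}
For a system of finite type, $\dim\HH=d$.
\end{lemma}
\begin{proof}
By \eqref{toda}, $(2\Gamma_{ij}/\Gamma_{ii})$ is a symmetrizable generalized Cartan matrix. Let $\mathfrak g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$ be its Kac--Moody algebra, with simple roots $\beta_i$ and invariant form normalized by $(\beta_i|\beta_j)=\Gamma_{ij}$. For a root $\beta=\sum k_i\beta_i$ put $\bar\beta=\sum k_i\al_i\in\R^r$. We use three facts from \cite{K}.

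(a) After rescaling, the Chevalley generators satisfy $[e_i,f_j]=\delta_{ij}t_i$, where $\operatorname{ad}t_i$ acts on the root space $\mathfrak g_\beta$ as multiplication by $\al_i\cdot\bar\beta$ (Theorem 2.2).

(b) There is a Hermitian form on $\mathfrak g$ for which the root spaces are orthogonal, the $e_i$ have length one, and $\operatorname{ad}f_i$ is adjoint to $\operatorname{ad}e_i$. It is positive definite on $\mathfrak n_+$ (\S2.7 and Theorem 11.7).

(c) Every root satisfies $|\bar\beta|^2=(\beta|\beta)\leq c^2:=\max_i\Gamma_{ii}$. Indeed real roots are conjugate to simple ones, and imaginary roots have $(\beta|\beta)\leq0$ (Proposition 5.2).

Let $\HH$ be the completion of $\mathfrak n_+$. Let $H(\xi)$ act on $\mathfrak g_\beta$ as multiplication by $\xi\cdot\bar\beta$. By (c) it is bounded. On $\mathfrak n_+$ put $E_i=\operatorname{ad}e_i$. Its formal adjoint $F_i$ equals $\operatorname{ad}f_i$ on root spaces of height at least two, and it annihilates every $e_k$. This gives \eqref{rel1}. In height at least two, \eqref{rel2} is the Jacobi identity. On $e_k$ the term $[e_i,[f_j,e_k]]=\delta_{jk}\Gamma_{ij}e_i$ is missing from that identity, which accounts for the last term in \eqref{rel2}.

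It remains to bound $E_i$. By \eqref{rel2}, $|E_iv|^2\leq|F_iv|^2+2c^2|v|^2$. Let $\nu(\beta)$ be the norm of $E_i$ on $\mathfrak g_\beta$, with $\nu(\beta)=0$ when $\beta$ is not a positive root. Then $\nu(\beta)^2\leq\nu(\beta-\beta_i)^2+2c^2$. By (c), $\beta-k\beta_i$ is not a root once $k>2c/|\al_i|$. So $\nu$ is bounded. Since $E_i$ maps distinct root spaces into orthogonal spaces, $E_i$ is bounded.
\end{proof}

\begin{remark}
For the sinh-Poisson equation, $\al_1=1=-\al_2$, the lemma can be checked by hand. Take an orthonormal basis $a_k,b_k,n_k$ $(k\geq1)$ on which $H(1)$ acts by $1,-1,0$. Put $e_1=a_1$, $e_2=-b_1$ and
\[
E_1:\ b_k\mapsto n_k\mapsto a_{k+1},\quad a_k\mapsto0;\qquad
E_2:\ a_k\mapsto n_k\mapsto b_{k+1},\quad b_k\mapsto0 .
\]
\end{remark}

\noindent{\bf Proof of the sufficiency in Theorem \ref{Thm1} and of Theorem \ref{Thm2}(i).}
Let $u$ solve \eqref{sys}. We can write $\mu_i=|c_i|^2$, where $c_i$ is a holomorphic function times $e^{\al_i\cdot u/2}$. Thus $Dc_i=\frac12(\al_i\cdot Du)c_i$. Extend $H$ and the dot product complex linearly, and put
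\[
B\xi=\sum_ic_i(\al_i\cdot\xi)e_i,\qquad\Phi=\sum_ic_iE_i,\qquad U=\tfrac12H(Du).
\]
Then $B^*B=V$ and $BB^*=\sum c_i\bar c_j\Gamma_{ij}e_ie_j^*$. By \eqref{rel1},
\[
DB=UB,\qquad\Phi^*B=0,\qquad D\Phi=[U,\Phi],\qquad\bar D\Phi^*=[\Phi^*,U^*].
\]
Define skew-adjoint $A_1,A_2$ by $A_1+iA_2=\mathcal A:=\Phi^*-U$. The first two relations give \eqref{hol}. The last two give $[\mathcal A^*,\mathcal A]=[\Phi,\Phi^*]+D\Phi+\bar D\Phi^*$. Hence
\begin{equation}\label{curvcomp}
2i[\nabla_1,\nabla_2]=\bar D\mathcal A+D\mathcal A^*-[\mathcal A^*,\mathcal A]=-H(\Delta u)-[\Phi,\Phi^*].
\end{equation}
By \eqref{rel2} and \eqref{sys}, $[\Phi,\Phi^*]=-H(\Delta u)-BB^*$. So \eqref{curv} holds with $C=0$, and $\int|B|^2=\Lambda$. Theorems \ref{count} and \ref{countholes} give the two assertions. \hfill$\square$

\medskip
\noindent{\bf Proof of Theorem \ref{Thm4}.}
Take $\HH=\C^n$, $E_i=0$ and $H(\xi)e_i=(\al_i\cdot\xi)e_i$. Then \eqref{rel1} holds, and hence so do \eqref{hol} and \eqref{curvcomp}. The right side of \eqref{curvcomp} is now
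\[
\sum_{i,j}\Gamma_{ij}\mu_j\,e_ie_i^*=BB^*+\sum_{i<j}\Gamma_{ij}\,v_{ij}v_{ij}^*,\qquad v_{ij}=\bar c_je_i-\bar c_ie_j .
\]
Apply Theorem \ref{count}, taking the vectors $\Gamma_{ij}^{1/2}v_{ij}$ as the columns of $C$. \hfill$\square$

\medskip
\noindent{\bf Proof of Theorem \ref{Thm3}.}
We join solutions through thin channels, as in \cite{Da}. Let $\om_0$ be a finite union of discs or annuli, centred on the real axis, whose closed convex hulls are disjoint. Let $\om_t\supset\om_0$ be a smooth domain obtained by joining consecutive outer circles by channels contained in $\{|y|<t\}$. Let $G_t$ be the Green operator of $\om_t$, acting on functions on a fixed large disc.

The kernel of $G_t-G_0$ is symmetric and nonnegative. Beurling's estimate gives $G_t1\leq C\sqrt t$ on $\om_t\setminus\om_0$. The maximum principle then gives $(G_t-G_0)1\leq C\sqrt t$ everywhere. Thus $G_t\to G_0$ in operator norm, on $L^\infty$ and on $L^2$.

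Suppose that $K_i\geq0$ are bounded and that
\begin{equation}\label{fix}
u=G_t\Big(\sum_iK_ie^{\al_i\cdot u}\al_i\Big)
\end{equation}
has a solution with $m=m^*$ for $t=0$. By the implicit function theorem in $L^\infty$, it persists under small uniform changes of the $K_i$ and for small $t$. The masses $\rho_i=\int_{\om_t}K_ie^{\al_i\cdot u}$ vary continuously. The numbers $m$ and $m^*$ do not change, since they count the eigenvalues $>1$ and $\geq1$ of $V^{1/2}G_tV^{1/2}$.

(i) For $b>1$ the function $v=2\log\frac{1+b}{1+b|z|^2}$ vanishes on the unit circle and solves $-\Delta v=\lambda e^v$, where $\lambda=8b/(1+b)^2$. Its mass is $8\pi b/(1+b)<8\pi$, which tends to $4\pi$ as $b\to1$. The solution $\frac{1-b|z|^2}{1+b|z|^2}$ of the linearized equation vanishes on a circle inside the unit disc. So $m\geq1$, and \eqref{weyl} for the single equation gives $m=m^*=1$.

Take $\sum k_i$ unit discs and give the label $i$ to $k_i$ of them. On a disc with label $i$ put $u=v\al_i/|\al_i|^2$, $K_i=\lambda/|\al_i|^2$, and $K_j=0$ for $j\neq i$. This solves \eqref{fix} for $t=0$, with $m=m^*=\sum k_i$. By Runge's theorem we may first replace each $K_i$ by $|e^{p_i}|^2$, with a polynomial $p_i$. We then take $t$ small. If only one label occurs, the $K_i$ are constants and the first step is not needed.

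(ii) As $\Gamma$ is positive definite with nonpositive entries off the diagonal, there are $k_i>0$ such that $\xi=\sum k_i\al_i$ satisfies $\al_i\cdot\xi=1$ for all $i$. Identify $\mathfrak h$ with the complex span of the $\al_i$. The elements $e=\sum\sqrt{k_i}\,e_i$, $f=\sum\sqrt{k_i}\,f_i$ and $[e,f]=\xi$ span Kostant's principal $\mathfrak{sl}_2$ \cite{Ko}, and $\operatorname{ad}\xi$ is the height. Hence $\mathfrak g$ splits into irreducible modules of dimensions $2\ell_a+1$, with $\sum\ell_a=d$. Each meets $\mathfrak h$ in a line, on which $\operatorname{ad}f\operatorname{ad}e=\sum k_i\al_i\otimes\al_i$ has the eigenvalue $\ell_a(\ell_a+1)/2$.

For $b>1$ close to $1$ let
\[
v=\log\frac{8b^2|z|^{2b-2}}{(1+|z|^{2b})^2},\qquad u=(v-c)\,\xi\quad\text{on the annulus }\{v>c\}.
\]
This solves \eqref{sys} with $h_i\equiv1$ and $\mu_i=k_ie^v$, and $\Lambda<4\pi b\sum\ell_a(\ell_a+1)$. In the variable $s=\log|z|$, the angular mode $l\in\mathbb Z$ leads to the operators
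\[
-\partial_s^2-\ell_a(\ell_a+1)b^2\sech^2(bs)+l^2 .
\]
For $l=0$ their negative eigenvalues on $\R$ are $-j^2b^2$, $1\leq j\leq\ell_a$, and $2j+1$ integers $l$ satisfy $|l|<jb$. On a bounded interval all further eigenvalues are positive. So for $c$ very negative
\[
m=m^*=\sum_a\sum_{j=1}^{\ell_a}(2j+1)=\sum_a\ell_a(\ell_a+1)+d .
\]
Join $g$ copies of this annulus. \hfill$\square$

\medskip
\noindent{\bf Example} [{\it Affine systems on an annulus; proof of Theorem \ref{Thm2}(ii)}].
Let $\sum k_i\al_i=0$ be a nontrivial relation. As $\Gamma_{ij}\leq0$ for $i\neq j$, we have $\big|\sum|k_i|\al_i\big|\leq\big|\sum k_i\al_i\big|$. So we may assume that $k_i\geq0$ and $\sum k_i|\al_i|^2=\Lambda$. On $\{e^{-T}<|z|<1\}$ take $h_i=|z|^{-2}$ and $\rho_i=k_i$. Then $u=0$ is a solution, and
\[
V=\frac1{2\pi T|z|^2}\sum_ik_i\,\al_i\otimes\al_i .
\]
Let $\xi$ be an eigenvector of this sum with eigenvalue $\nu>0$. The linearized form is negative definite on the span of the functions $\xi\sin(l\pi T^{-1}\log|z|)$ with $l\geq1$ and $2\pi^3l^2<\nu T$. Hence $m(u)\to\infty$ as $T\to\infty$.

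\section{Necessity of the Toda condition}\label{sec4}
Suppose that \eqref{toda} fails, say
\[
\gamma:=-2\Gamma_{12}/\Gamma_{11}\notin\{0,1,2,\dots\}.
\]
We take $\rho_i=0$ for $i\geq3$, and we look for densities which depend only on $x$:
\begin{equation}\label{ode}
w_i''=-\Gamma_{i1}\mu_1-\Gamma_{i2}\mu_2,\qquad\mu_i=e^{w_i},\quad i=1,2 .
\end{equation}
Put $q=\Gamma_{22}/\Gamma_{11}$, $P=\Gamma_{11}\mu_1$ and $\ve F=\Gamma_{11}\mu_2$. Then $\tr V=P+q\ve F$, and \eqref{ode} becomes
\begin{equation}\label{PF}
(\log P)''=-P+\tfrac\gamma2\ve F,\qquad(\log F)''=\tfrac\gamma2P-q\ve F .
\end{equation}
We prescribe $P(0)=2$, $P'(0)=0$, $F(0)=1$ and $F'(0)=s\in\R$.

\begin{lemma}\label{lemmono}
There are $s\in\R$ and $\ve>0$, with $s=0$ if $\gamma>0$, such that the germ of $\tr V$ at $0$ has no meromorphic extension to $\C$.
\end{lemma}
\begin{proof}
For $\ve=0$ the solution is $P_0=2\sech^2x$, $F_0=e^{sx}\cosh^\gamma x$. Let $\sigma$ be a simple positively oriented loop in $\C$, based at $0$, which encloses $i\pi/2$ and no other zero of $\cosh x$. For small $|\ve|$ the solution of \eqref{PF} continues analytically along $\sigma$, and it depends holomorphically on $\ve$. The function $\zeta=\partial_\ve\log P|_{\ve=0}$ satisfies
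\begin{equation}\label{var}
\zeta''+P_0\zeta=\tfrac\gamma2F_0 .
\end{equation}
Write $[f]$ for the change in the germ of $f$ after continuation along $\sigma$. Then $[P_0]=0$ and $[F_0]=(e^{2\pi i\gamma}-1)F_0$. Suppose that $\tr V$ extends meromorphically for all small $\ve>0$. Then $[P+q\ve F]=0$, and differentiation at $\ve=0$ gives
\begin{equation}\label{mono}
P_0[\zeta]+q[F_0]=0 .
\end{equation}

\noindent{\bf Case 1.} $\gamma$ is not an integer. Take $s=0$. By \eqref{mono}, $[\zeta]$ is a nonzero multiple of $Z=\cosh^{\gamma+2}x$. By \eqref{var}, $Z''/Z$ is then a constant multiple of $\sech^2x$. But $Z''/Z\to(\gamma+2)^2\neq0$ as $x\to+\infty$, a contradiction.

\noindent{\bf Case 2.} $\gamma$ is a negative integer. Then $[F_0]=0$, and so $[\zeta]=0$. Since $\tanh x$ solves the homogeneous form of \eqref{var}, integration by parts gives $\oint_\sigma F_0\tanh x\,dx=0$. As $F_0'=(s+\gamma\tanh x)F_0$, it follows that $s\oint_\sigma F_0\,dx=0$. By the residue theorem this last integral is $e^{i\pi s/2}$ times a nonzero polynomial in $s$. We get a contradiction for all but finitely many $s$.
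\end{proof}

Fix $s$ and $\ve$ as in Lemma \ref{lemmono}.

\begin{lemma}\label{lemasy}
The solution exists on $\R$. If $\al_2$ is a negative multiple of $\al_1$, then $\mu_1$ and $\mu_2$ are periodic. Otherwise they decay exponentially at $\pm\infty$, together with all their derivatives.
\end{lemma}
\begin{proof}
In the first case $\gamma>0$, $q=\gamma^2/4$ and $s=0$. So $P^{\gamma/2}F$ is constant, and $w=\log P$ solves $w''=-e^w+ce^{-\gamma w/2}$ with $c>0$. The potential of this equation is strictly convex and coercive, so $w$ is periodic.

If $\al_2$ is a positive multiple of $\al_1$, then $w_i''\leq-\Gamma_{ii}e^{w_i}$. Each $w_i$ is concave, which gives global existence. Its derivative must take both signs, which gives exponential decay.

Let $\al_1,\al_2$ be independent, and let $\Gamma$ now denote their Gram matrix. The energy $\frac12\Gamma^{-1}w'\cdot w'+\mu_1+\mu_2$ is a positive constant. So $w'$ and $\mu$ are bounded, and the solution is global. From $(\Gamma^{-1}w')'=-\mu$ we see that $\mu$ is integrable and that $w'$ has a limit $p$ at $+\infty$. Then $\mu\to0$, $p_i\leq0$, and $p\neq0$ by conservation of energy. Suppose that $p_1=0>p_2$. Then
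\[
w_1'(x)=\int_x^\infty(\Gamma_{11}\mu_1+\Gamma_{12}\mu_2)\geq-Ce^{-cx}.
\]
So $w_1$ is bounded below at $+\infty$, although $\mu_1$ is integrable. The case $p_2=0>p_1$ is excluded in the same way. Thus both $p_i$ are negative, and the argument at $-\infty$ is identical. The decay of the derivatives follows from \eqref{ode}.
\end{proof}

Let $-\kappa_j(L)^2$ be the negative Dirichlet eigenvalues of $-\partial_x^2-V$ on $(-L,L)$, repeated according to multiplicity.

\begin{lemma}\label{lemtrace}
For some $L$ we have $\sum_j\kappa_j(L)>\frac14\int_{-L}^L\tr V\,dx$.
\end{lemma}
\begin{proof}
{\bf Case 1.} $V$ decays. We use two classical facts about Hermitian matrix potentials in the Schwartz class. Let $-\kappa_j^2$ be the eigenvalues on $\R$ and let $R(k)$ be the reflection matrix. The first fact is the trace identity of Zakharov and Faddeev in its matrix form \cite{MO}, \cite{LW}:
\[
\sum_j\kappa_j=\frac14\int_\R\tr V\,dx-\frac1{4\pi}\int_\R\log\det\big(1-R(k)^*R(k)\big)\,dk .
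\]
The second is that if $R\equiv0$, then the entries of $V$ are rational functions of the exponentials $e^{\kappa_jx}$, because the Marchenko equation has a kernel of finite rank \cite{WK}, \cite{O}. By Lemma \ref{lemmono} we must have $R\not\equiv0$. Hence $\sum\kappa_j>\frac14\int_\R\tr V$, and $\kappa_j(L)\to\kappa_j$ as $L\to\infty$.

\noindent{\bf Case 2.} $V$ is periodic. It acts only in the direction of $\al_1$, so we may regard it as a positive scalar potential, with mean $\bar V$. Let $N(E)$ be the integrated density of states. Let $\ell(E)\geq0$ be the Lyapunov exponent, which is positive exactly off the spectrum. The Floquet exponent $\mathsf w(E)$ is holomorphic in the upper half plane, with boundary values $\ell-i\pi N$, see \cite{JM}. The function $\mathsf w(E)/\sqrt{-E}-1$ is $O(1/|E|)$ at infinity, and it is asymptotic to $\bar V/(2E)$ along the negative axis. Cauchy's formula for this function gives
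\[
\frac{\bar V}2=\int_{-\infty}^0\frac{N(E)}{\sqrt{-E}}\,dE-\frac1\pi\int_0^\infty\frac{\ell(E)}{\sqrt E}\,dE .
\]
Consequently
\[
\lim_{L\to\infty}\frac1{2L}\sum_j\kappa_j(L)=\int_{-\infty}^0\sqrt{-E}\,dN(E)=\frac{\bar V}4+\frac1{2\pi}\int_0^\infty\frac{\ell(E)}{\sqrt E}\,dE .
\]
If the last integral vanished, only finitely many spectral gaps would be open. By the formula of Its and Matveev \cite{IM}, a smooth periodic potential with finitely many open gaps extends meromorphically to $\C$. This is excluded by Lemma \ref{lemmono}.
\end{proof}

\noindent{\bf End of the proof of Theorem \ref{Thm1}.}
Take $L$ from Lemma \ref{lemtrace} and let $\om=(-L,L)\times(0,T)$. Define $u\in H_0^1(\om;\R^r)$ by $-\Delta u=\mu_1\al_1+\mu_2\al_2$, and put $h_i=\mu_ie^{-\al_i\cdot u}$ for $i=1,2$. By \eqref{ode}, $\log h_i$ is bounded and harmonic. So $h_i$ is a weight, and $u$ solves \eqref{sys} with $\rho_i=\int_\om\mu_i$.

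The negative eigenvalues of $-\Delta-V$ are the negative numbers of the form $l^2\pi^2/T^2-\kappa_j(L)^2$, $l\geq1$. Hence, as $T\to\infty$,
\[
m(u)=\frac T\pi\sum_j\kappa_j(L)+O(1),\qquad\frac\Lambda{4\pi}=\frac T{4\pi}\int_{-L}^L\tr V\,dx .
\]
By Lemma \ref{lemtrace} the ratio of these two numbers tends to a limit larger than one. \hfill$\square$

\section{Applications to two-dimensional turbulence}\label{sec5}
In this section $r=1$.

\medskip
\noindent{\bf Proof of Corollary \ref{cor1}.}
At most two nonzero real numbers can have pairwise nonpositive products. For $n=2$, condition \eqref{toda} asks that $-2\al_2/\al_1$ and $-2\al_1/\al_2$ be positive integers, and their product is $4$. Now apply Theorem \ref{Thm1}. \hfill$\square$

\medskip
Let $\om$ be smooth and simply connected, and let $h_i\equiv1$ and $\Lambda>0$. A solution of \eqref{sys} satisfies $-\Delta u=f(u)$ with $f'(u)=V>0$. So $v=\nabla^\perp u$ is a steady Euler flow. If $G$ is the Green operator of $\om$, the linearized vorticity equation is
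\[
\partial_t\zeta=\mathcal L\zeta:=-v\cdot\nabla(\zeta-VG\zeta),\qquad\zeta\in L^2(\om).
\]

\begin{theorem}\label{Euler}
For the Liouville, sinh-Poisson and Tzitz\'eica equations, $\mathcal L$ has at most $\Lambda/4\pi$ eigenvalues with positive real part, counted with algebraic multiplicity. For arbitrary positive intensities it has at most $\frac1{4\pi}(\sum_i\al_i)(\sum_j\al_j\rho_j)$ of them.
\end{theorem}
\begin{proof}
We use the usual energy--Casimir argument, see \cite{LZ}. Put $\mathcal T=V^{-1}-G$. As $v\cdot\nabla V=0$, we have $\mathcal L=-(Vv\cdot\nabla)\mathcal T$. The field $Vv$ is divergence free and tangent to $\partial\om$, so $\ip{\mathcal T\zeta}{\zeta}$ is conserved.

Let $X$ be a finite-dimensional invariant space on which the eigenvalues of $\mathcal L$ have positive real part. Solutions in $X$ tend to zero as $t\to-\infty$, and so $\ip{\mathcal T\zeta}{\zeta}=0$ on $X$. Therefore $\dim X$ is at most the number of eigenvalues $\geq1$ of $V^{1/2}GV^{1/2}$, which is $m^*(u)$. Now apply Theorems \ref{Thm1} and \ref{Thm4}.
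\end{proof}

Because the constant in \eqref{weyl} is exact, the inequality can also determine the index and the kernel. Our last result uses it for the fourth eigenvalue. It applies in particular to the vortex dipoles in the disc near their bifurcation from zero, which occurs at $\Lambda=\pi j_{1,1}^2\approx14.7\pi$, where $j_{1,1}$ is the first positive zero of the Bessel function $J_1$.

\begin{theorem}\label{dipole}
Let $u$ be a sign-changing solution of $-\Delta u=\lambda\sinh u$ in a disc, with $\lambda>0$ and $u=0$ on the boundary. If $\lambda\int\cosh u<16\pi$, then $u$ is not radial, $m(u)=2$, and the kernel of the linearized operator is spanned by the angular derivative of $u$.
\end{theorem}
\begin{proof}
Here $\Lambda=\lambda\int\cosh u$, so Theorem \ref{Thm1} gives $m^*(u)\leq3$. Since $t\sinh t<t^2\cosh t$ for $t\neq0$, the linearized form is negative definite on the span of $u^+$ and $u^-$. Thus $m(u)\geq2$.

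If $u$ were radial, $\nabla u$ would vanish on an interior circle. The functions $\partial_1u$ and $\partial_2u$, extended by zero outside this circle, would give two more nonpositive directions, orthogonal to all radial functions. This would force $m^*(u)\geq4$. So the angular derivative of $u$ is a nonzero element of the kernel, and the bound $m^*(u)\leq3$ completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AvM} M. Adler, P. van Moerbeke, \emph{Kowalewski's asymptotic method, Kac--Moody Lie algebras and regularization}, Comm. Math. Phys. 83 (1982), 83--106.
\bibitem{AC} Y. Aharonov, A. Casher, \emph{Ground state of a spin-$1/2$ charged particle in a two-dimensional magnetic field}, Phys. Rev. A 19 (1979), 2461--2462.
\bibitem{B} C. Bandle, \emph{Isoperimetric inequalities and applications}, Pitman, 1980.
\bibitem{BJJLL} D. Bartolucci, A. Jevnikar, J. Jin, C.-S. Lin, S. Liu, \emph{Non-degeneracy and uniqueness of solutions to general singular Toda systems on bounded domains}, arXiv:2207.11743.
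\bibitem{BL} D. Bartolucci, C.-S. Lin, \emph{Existence and uniqueness for mean field equations on multiply connected domains at the critical parameter}, Math. Ann. 359 (2014), 1--44.
\bibitem{Ba} M. Baur, \emph{Exact Weyl formula for rectifiable Jordan domains}, arXiv:2612.01944.
\bibitem{CLMP} E. Caglioti, P.-L. Lions, C. Marchioro, M. Pulvirenti, \emph{A special class of stationary flows for two-dimensional Euler equations: a statistical mechanics description}, Comm. Math. Phys. 143 (1992), 501--525.
\bibitem{CCL} S.-Y. A. Chang, C.-C. Chen, C.-S. Lin, \emph{Extremal functions for a mean field equation in two dimension}, in: Lectures on partial differential equations, International Press, 2003, 61--93.
\bibitem{Da} E. N. Dancer, \emph{The effect of domain shape on the number of positive solutions of certain nonlinear equations}, J. Differential Equations 74 (1988), 120--156.
\bibitem{ES} G. L. Eyink, K. R. Sreenivasan, \emph{Onsager and the theory of hydrodynamic turbulence}, Rev. Modern Phys. 78 (2006), 87--135.
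\bibitem{F} R. Freddi, \emph{Morse index of multiple blow-up solutions to the two-dimensional sinh-Poisson equation}, arXiv:2001.02137.
\bibitem{GGOS} F. Gladiali, M. Grossi, H. Ohtsuka, T. Suzuki, \emph{Morse indices of multiple blow-up solutions to the two-dimensional Gel'fand problem}, arXiv:1210.1373.
\bibitem{H} L. H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\bar\partial$ operator}, Acta Math. 113 (1965), 89--152.
\bibitem{IM} A. R. Its, V. B. Matveev, \emph{Schr\"odinger operators with finite-gap spectrum and $N$-soliton solutions of the Korteweg--de Vries equation}, Theoret. Math. Phys. 23 (1975), 343--355.
\bibitem{JM} R. Johnson, J. Moser, \emph{The rotation number for almost periodic potentials}, Comm. Math. Phys. 84 (1982), 403--438.
\bibitem{JoM} G. Joyce, D. Montgomery, \emph{Negative temperature states for the two-dimensional guiding-centre plasma}, J. Plasma Phys. 10 (1973), 107--121.
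\bibitem{K} V. G. Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.
\bibitem{Ko} B. Kostant, \emph{The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group}, Amer. J. Math. 81 (1959), 973--1032.
\bibitem{LW} A. Laptev, T. Weidl, \emph{Sharp Lieb--Thirring inequalities in high dimensions}, Acta Math. 184 (2000), 87--111.
\bibitem{LZ} Z. Lin, C. Zeng, \emph{Instability, index theorem, and exponential trichotomy for linear Hamiltonian PDEs}, Mem. Amer. Math. Soc. 275 (2022).
\bibitem{MO} L. Mart\'{\i}nez Alonso, E. Olmedilla, \emph{Trace identities in the inverse scattering transform method associated with matrix Schr\"odinger operators}, J. Math. Phys. 23 (1982), 2116--2121.
\bibitem{MOP} A. V. Mikhailov, M. A. Olshanetsky, A. M. Perelomov, \emph{Two-dimensional generalized Toda lattice}, Comm. Math. Phys. 79 (1981), 473--488.
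\bibitem{O} E. Olmedilla, \emph{Inverse scattering transform for general matrix Schr\"odinger operators and the related symplectic structure}, Inverse Problems 1 (1985), 219--236.
\bibitem{S} T. Suzuki, \emph{Global analysis for a two-dimensional elliptic eigenvalue problem with the exponential nonlinearity}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 9 (1992), 367--397.
\bibitem{TW} Q. Tang, Z. Wang, \emph{Strict Dirichlet P\'olya inequality for simply connected planar domains}, arXiv:2610.13139.
\bibitem{WK} M. Wadati, T. Kamijo, \emph{On the extension of inverse scattering method}, Progr. Theoret. Phys. 52 (1974), 397--414.
\bibitem{Y} Y. Yang, \emph{Solitons in field theory and nonlinear analysis}, Springer, 2001.
\end{thebibliography}
\end{document}
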